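\documentclass[10pt]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}

\begin{document}

\title[Smooth Siegel disks via majorants]
{Smooth Siegel disks via majorants: a remark on proofs of Avila and Geyer}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Avila showed that a quadratic Siegel disk can be perturbed into one with
smooth boundary and any prescribed smaller conformal radius. His proof relies
on theorems of Yoccoz and Risler, and Geyer's simplification relies on another
theorem of Yoccoz. We give a short self-contained proof, in which these
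results are replaced by one estimate on power series, applied to rotation
numbers of the form $(p+\sqrt 2)/q$.
\end{abstract}

\maketitle

\section{Introduction}

The following theorem was announced by P\'erez-Marco and proved by Buff and
Ch\'eritat \cite{BC}: {\it some quadratic polynomials have a Siegel disk
bounded by a $C^\infty$ Jordan curve}. Avila \cite{A} (see also \cite{ABC1})
deduced a precise form of it, Theorem~\ref{main} below, from semicontinuity
properties of the conformal radius as a function of the rotation number. Only
one of these properties is not elementary, namely weak lower semicontinuity:
given a Siegel disk, one has to find nearby rotation numbers, on a prescribed
side, whose Siegel disks are almost as large.

In \cite{A} this comes from Yoccoz's theorem on the necessity of the Brjuno
condition \cite{Y} and from a continuity theorem of Risler \cite{R}. In
\cite{ABC1,ABC2} it comes from sector renormalization. The simplest earlier
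proof we know is Geyer's \cite{G}. It forms a harmonic function of the
multiplier out of the Koenigs coordinate of the critical value, quotes
Yoccoz's theorem \cite{Y} that the radial limit of this function at
{\it every} angle is the logarithm of the conformal radius, and concludes by
comparison with a Poisson integral.

The purpose of this note is to prove the property directly. Every irrational
$\alpha$ is approximated to within $o(1/q)$ by numbers $\beta=(p+\sqrt2)/q$
(Lemma~\ref{arith}). For such a rotation number, an induction of a few lines
linearizes any map which is $o(1/q)$-close to a rotation, on almost all of its
disk of definition (Lemma~\ref{lin}). No linearization theorem is quoted, not
even those of Koenigs and Siegel, and we use no renormalization, continued
fractions or potential theory. The tools are Cauchy's estimates, the Schwarz
Lemma and Montel's Theorem.

Several ingredients are borrowed. The passage from semicontinuity to the
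theorem is that of \cite{BC,A}, slightly shortened by always moving to the
right. Perturbing a rotation along well chosen quadratic irrationals is the
strategy of the main lemma of \cite{ABC2}, which is proved by renormalization
and, unlike ours, also treats rational rotations. The device of
differentiating the conjugacy equation, so that small divisors cause no loss
of derivatives, is due to Herman \cite{H1} (see also \cite{H2}), and
Lemma~\ref{lin} is a majorant series version of it. What we add is the
observation that this easy estimate is already enough, once the rotation
numbers are chosen as above.

The last subsection, which is not needed for Theorem~\ref{main}, recovers in
the same way the results of \cite{A} on Herman rings.

\section{Main result}

\subsection{Siegel disks}

For $\alpha\in\R$ put $P_\alpha(z)=e^{2\pi i\alpha}z+z^2$, and write
$\D_r=\{|z|<r\}$. If $P_\alpha$ is linearizable at $0$, its Siegel disk
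$\Delta_\alpha$ is the Fatou component of $0$. We then denote by $r_\alpha$
its conformal radius, and by $L_\alpha:\D_{r_\alpha}\to\Delta_\alpha$ the
conformal isomorphism with $L_\alpha(z)=z+O(z^2)$. Otherwise we put
$r_\alpha=0$. By a {\it linearization} of $P_\alpha$ on $\D_s$ we mean a
holomorphic map $L:\D_s\to\C$, not assumed injective, such that
\[
L(z)=z+O(z^2),\qquad P_\alpha(L(z))=L(e^{2\pi i\alpha}z).
\]
Thus $L_\alpha$ is a linearization on $\D_{r_\alpha}$.

Denote by $F_r$ the space of holomorphic functions on $\D_r$, with locally
uniform convergence. Let $E_r$ be any complete metric space of functions on
$\D_r$ such that restriction maps $F_s$ continuously into $E_r$ for all $s>r$.
Examples are $C^\infty(\overline\D_r)$ and the quasianalytic classes of
\cite{A}. In calling $E_r$ a space of functions, we understand that a sequence
converging both in $E_r$ and in $F_r$ has the same limit in the two
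spaces.\footnote{This convention is tacit in \cite{A}. Without it, the
elements of $E_r$ which do not come from any $F_s$, $s>r$, could be relabeled
at will.}

\begin{thm}\label{main}
Suppose that $0<r<r_{\alpha_0}$ and $\delta>0$. Then some $\alpha\in\R$ with
$|\alpha-\alpha_0|<\delta$ satisfies
\[
r_\alpha=r,\qquad L_\alpha\in E_r,\qquad
\dist_{E_r}(L_{\alpha_0}|\D_r,L_\alpha)<\delta.
\]
\end{thm}

We begin with three standard facts.

\smallskip
(P1)\, If $\alpha$ is rational then $P_\alpha$ has no linearization, so
$r_\alpha=0$. Otherwise an iterate of $P_\alpha$ would be the identity, which
its degree forbids.

\smallskip
(P2)\, If $L$ is a linearization of $P_\alpha$ on $\D_s$, then $r_\alpha\geq s$
and $L=L_\alpha|\D_s$. Indeed, $L(\D_s)$ is a connected open neighborhood of $0$
whose points have bounded orbits, so it lies in $\Delta_\alpha$. The map
$L_\alpha^{-1}\circ L:\D_s\to\D_{r_\alpha}$ is tangent to the identity at $0$,
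so $s\leq r_\alpha$ by the Schwarz Lemma. It commutes with an irrational
rotation, so its power series reduces to $z$.

\smallskip
(P3)\, If $\alpha_n\to\alpha$ and $r_{\alpha_n}\geq s>0$, then $r_\alpha\geq s$
and $L_{\alpha_n}\to L_\alpha$ in $F_s$. Indeed, points with $|z|>2$ escape to
infinity, so $|L_{\alpha_n}|\leq2$ and Montel's Theorem applies. Every
subsequential limit is a linearization of $P_\alpha$ on $\D_s$, and we conclude
by (P2).

\smallskip
The next two lemmas take the place of the theorems of Yoccoz and Risler. For
$\beta\in\R$ let
\[
\gamma(\beta)=\inf_{n\geq1}\,n\,|e^{2\pi in\beta}-1|.
\]

\begin{lemma}\label{arith}
For every irrational $\alpha$ there is a sequence $\beta_k\to\alpha$ such that
$\beta_k>\alpha$, $\gamma(\beta_k)>0$ and $(\beta_k-\alpha)/\gamma(\beta_k)\to0$.
\end{lemma}

\begin{proof}
If $n\geq1$ and $m$ is the integer nearest to $n\sqrt2$, then
\[
|e^{2\pi in\sqrt2}-1|\geq4\,|n\sqrt2-m|
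=\frac{4\,|2n^2-m^2|}{n\sqrt2+m}\geq\frac1n.
\]
The positive multiples of $\alpha$ are dense modulo $1$, so there are integers
$p$ and $q\geq1$ with $0<p+\sqrt2-q\alpha<1/k$. Put $\beta_k=(p+\sqrt2)/q$, so
that $0<\beta_k-\alpha<1/(kq)$. For $\zeta=e^{2\pi in\beta_k}$ we have
$q|\zeta-1|\geq|\zeta^q-1|=|e^{2\pi in\sqrt2}-1|\geq1/n$. Hence
$\gamma(\beta_k)\geq1/q$.
\end{proof}

For a formal power series $g=\sum g_nz^n$ let $\|g\|_s=\sum|g_n|s^n$. This
norm is submultiplicative. Hence $\|e^g\|_s\leq e^{\|g\|_s}$, and
$\|g\circ h\|_s\leq\|g\|_t$ whenever $h(0)=0$ and $\|h\|_s\leq t$.

\begin{lemma}\label{lin}
Let $0<s<t$, $\gamma(\beta)>0$ and $\mu=e^{2\pi i\beta}$. Let
$f(z)=\mu z+O(z^2)$ be holomorphic on $\D_t$, and assume that
\begin{equation}\label{small}
t\,\|f''/f'\|_t\leq\gamma(\beta)\ln(t/s).
\end{equation}
Then there is a holomorphic map $h:\D_s\to\D_t$ with $h(z)=z+O(z^2)$ and
$f(h(z))=h(\mu z)$.
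\end{lemma}

\begin{proof}
The equation has a formal solution $h=z+\sum_{n\geq2}h_nz^n$, since it
expresses $(\mu^n-\mu)h_n$ in terms of the earlier coefficients and $\mu$ is
not a root of unity. Write $g=f''/f'$ and $h'=e^u$, where
$u=\sum_{n\geq1}u_nz^n$. The logarithmic derivative of the identity
$\mu h'(\mu z)=f'(h(z))h'(z)$ gives $\mu u'(\mu z)-u'(z)=g(h(z))h'(z)$, that is,
\begin{equation}\label{coh}
\sum_{n\geq1}n(\mu^n-1)u_nz^{n-1}=(g\circ h)\,h'.
\end{equation}

Let $U_m=\sum_{1\leq n\leq m}u_nz^n$. We show by induction that
$\|U_m\|_s\leq\ln(t/s)$, starting from $U_0=0$. Assume this for $m$, and let
$H=\int_0^ze^{U_m}$. Then $\|H'\|_s\leq t/s$ and $\|H\|_s\leq s\|H'\|_s\leq t$.
Since $H$ and $H'$ agree with $h$ and $h'$ modulo $z^{m+1}$, replacing $h$ by
$H$ in \eqref{coh} does not change the terms of degree at most $m$. Therefore
\[
\gamma(\beta)\|U_{m+1}\|_s\leq\sum_{n=1}^{m+1}n|\mu^n-1|\,|u_n|s^n
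\leq s\,\|(g\circ H)H'\|_s\leq t\,\|g\|_t,
\]
and \eqref{small} completes the induction.

It follows that $\|h'\|_s\leq e^{\|u\|_s}\leq t/s$. So $h$ converges on $\D_s$,
where $|h(z)|\leq(t/s)|z|<t$, and the formal equation holds on $\D_s$.
\end{proof}

Together they give weak lower semicontinuity on the right.

\begin{lemma}\label{wlsc}
If $0<s<r_\alpha$, there are $\beta>\alpha$ arbitrarily close to $\alpha$ with
$r_\beta\geq s$.
\end{lemma}

\begin{proof}
Fix $s<t<t'<r_\alpha$. The compact set
$L_\alpha(\overline\D_{t'})\subset\Delta_\alpha$ is invariant under $P_\alpha$.
So for $\beta$ near $\alpha$ the map
\[
f_\beta(z)=L_\alpha^{-1}\circ P_\beta\circ L_\alpha(z)=e^{2\pi i\beta}z+O(z^2)
\]
is defined on a neighborhood of $\overline\D_{t'}$, and is analytic in
$(\beta,z)$. As $f_\alpha$ is a rotation, $|f_\alpha'|=1$ and $f_\alpha''=0$.
Thus $f_\beta''/f_\beta'$ is holomorphic and uniformly $O(|\beta-\alpha|)$ on
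$\overline\D_{t'}$, and Cauchy's estimates give
$\|f_\beta''/f_\beta'\|_t=O(|\beta-\alpha|)$.

By (P1), $\alpha$ is irrational. Along the sequence $\beta_k$ of
Lemma~\ref{arith} the norm above is $o(\gamma(\beta_k))$, so $f_{\beta_k}$
satisfies \eqref{small} for large $k$. If $h$ is given by Lemma~\ref{lin}, then
$L_\alpha\circ h$ is a linearization of $P_{\beta_k}$ on $\D_s$, and
$r_{\beta_k}\geq s$ by (P2).
\end{proof}

From here on the argument follows \cite{A}.

\begin{cor}\label{ivt}
Let $0<s<r_\alpha$, and let $b>\alpha$ satisfy $r_b=0$. Then there is
$\alpha'\in[\alpha,b)$ such that $r_{\alpha'}=s$ and $r_\beta\leq s$ for all
$\beta\in[\alpha',b]$.
\end{cor}

\begin{proof}
By (P3), the nonempty set $\{\beta\in[\alpha,b]:r_\beta\geq s\}$ is compact.
Let $\alpha'$ be its largest element. Then $\alpha'<b$, and $r_{\alpha'}>s$ is
excluded by Lemma~\ref{wlsc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
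Fix numbers $r_{\alpha_0}=s_0>s_1>\cdots$ tending to $r$, and let
$b_0=\alpha_0+\delta/2$. We construct nested intervals $[\alpha_i,b_i]$, with
$\alpha_i<b_i$, such that for $i\geq1$
\[
r_{\alpha_i}=s_i,\qquad
r_\beta\leq s_i\ \text{ for }\beta\in[\alpha_i,b_i],\qquad
\dist_{E_r}(L_{\alpha_{i-1}}|\D_r,L_{\alpha_i}|\D_r)<2^{-i-1}\delta.
\]
Given $[\alpha_{i-1},b_{i-1}]$, take a rational $b_i$ in its interior. By (P1)
we may apply Corollary~\ref{ivt} to $\alpha_{i-1}$, $b_i$ and $s_i$. This gives
$\alpha_i\in[\alpha_{i-1},b_i)$ satisfying the first two conditions. As
$b_i\to\alpha_{i-1}$, (P3) shows that $L_{\alpha_i}\to L_{\alpha_{i-1}}$ in
$F_{s_i}$, hence in $E_r$. So the third condition holds if $b_i$ is close
enough to $\alpha_{i-1}$.

The limit $\alpha=\lim\alpha_i$ lies in all the intervals, so
$|\alpha-\alpha_0|<\delta$ and $r_\alpha\leq\lim s_i=r$. By (P3),
$r_\alpha\geq r$ and $L_{\alpha_i}|\D_r\to L_\alpha$ in $F_r$. This sequence is
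also Cauchy in $E_r$. Hence $L_\alpha\in E_r$, and its distance to
$L_{\alpha_0}|\D_r$ is at most $\delta/2$.
\end{proof}

\begin{rem}
Lemma~\ref{lin} also supplies a starting parameter: with $f=P_{\sqrt2}$ and
$t=1/4$ it gives $r_{\sqrt2}\geq1/(4e)$. Now take
$E_r=C^\infty(\overline\D_r)$. Since $L_{\alpha_0}|\overline\D_r$ is an
embedding, for small $\delta$ the map $L_\alpha$ extends to a smooth embedding
of $\overline\D_r$. So $\partial\Delta_\alpha$ is a $C^\infty$ Jordan curve.
\end{rem}

\subsection{Herman rings}

For fixed $a>3$ and $\lambda\in\R$, the map
$Q_\lambda(z)=e^{2\pi i\lambda}z^2\frac{z+a}{1+az}$ restricts to a
diffeomorphism of $S^1$. We choose its rotation number $\alpha_\lambda\in\R$
continuously in $\lambda$. Write $A_r=\{e^{-r}<|z|<e^r\}$ for $r>0$, and
$A_0=S^1$. If $S^1$ lies in a Herman ring $\Xi_\lambda$, define $r_\lambda>0$
and the conformal isomorphism $T_\lambda:A_{r_\lambda}\to\Xi_\lambda$ by asking
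that $T_\lambda$ preserve the oriented circle $S^1$ and fix $1$. Otherwise put
$r_\lambda=0$.

Now $F_r$ denotes the space of holomorphic functions on $A_r$ (continuous
functions, if $r=0$) with locally uniform convergence, and $E_r$ is a complete
metric space of functions on $A_r$ subject to the same conditions as before. A
linearization of $Q_\lambda$ on $A_s$ is a map $T\in F_s$ with
\[
T(1)=1,\qquad T(S^1)=S^1,\qquad Q_\lambda(T(z))=T(e^{2\pi i\alpha_\lambda}z).
\]
The following statement combines the two theorems of \cite{A} on this family.

\begin{thm}\label{rings}
Suppose that $0\leq r<r_{\lambda_0}$ and $\delta>0$. Then for some
$\lambda\in\R$ with $|\lambda-\lambda_0|<\delta$ and $r_\lambda=r$, the map
$Q_\lambda$ has a linearization $T\in E_r$ on $A_r$ with
$\dist_{E_r}(T_{\lambda_0}|A_r,T)<\delta$. If $r>0$ then $T=T_\lambda$.
\end{thm}

We lift to the coordinate $x$, where $z=e^{ix}$. For $g=\sum g_ne^{inx}$ we
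now let $\|g\|_s=\sum|g_n|e^{|n|s}$, which is again submultiplicative. The
induction of Lemma~\ref{lin} becomes a fixed point argument, as in \cite{H1}.

\begin{lemma}\label{lin2}
Let $0<s<t$ and $\eta=\ln(1+t-s)$. Let $f$ be a lift of a circle
diffeomorphism, with translation number $2\pi\beta$, which is holomorphic on
$\{|\im x|<t\}$. If $\gamma(\beta)>0$ and
$e^\eta\|f''/f'\|_t\leq\gamma(\beta)\eta$, then $f(h(x))=h(x+2\pi\beta)$ for
some lift $h$ of a circle diffeomorphism which maps $\{|\im x|<s\}$
holomorphically into $\{|\im x|<t\}$.
\end{lemma}

\begin{proof}
Let $K$ be the set of real $2\pi$-periodic functions $u$ with mean zero and
$\|u\|_s\leq\eta$. It is convex and compact for the uniform norm on $\R$, and
convergence in $K$ amounts to convergence of each Fourier coefficient. Given
$u\in K$, let $M\geq1$ be the mean of $e^u$. Define $h$ by asking that
$h'=e^u/M$ and that $h-\id$ have mean zero. Then $\|h'\|_s\leq e^\eta$ and
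\[
\|h-\id\|_s\leq\|h'-1\|_s=\|h'\|_s-1\leq t-s.
\]
So $h$ maps the smaller strip into the larger one, and
$\|e^{inh}\|_s\leq e^{|n|t}$ for every integer $n$. With $g=f''/f'$, the
function $(g\circ h)h'=(\ln f'\circ h)'$ therefore has mean zero and
$\|(g\circ h)h'\|_s\leq e^\eta\|g\|_t$. Dividing its Fourier coefficients by
$in(e^{2\pi in\beta}-1)$, $n\neq0$, we get a unique $v\in K$ with
\[
v'(x+2\pi\beta)-v'(x)=g(h(x))h'(x).
\]
Each coefficient of $v$ is continuous in $u$, so by Schauder's theorem the map
$u\mapsto v$ has a fixed point. There $v'=h''/h'$, so $h'(x+2\pi\beta)$ and
$(f\circ h)'(x)$ are proportional. Both have mean $1$, so
$f(h(x))=h(x+2\pi\beta)+\tau$ with $\tau\in\R$. If $\tau\neq0$, the periodic
function $h^{-1}\circ f\circ h(x)-x-2\pi\beta$ has no zero on $\R$, and the
translation number of $f$ cannot be $2\pi\beta$. Hence $\tau=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rings}]
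Property (P1) holds, for the same reason as before, when $\alpha_\lambda$ is
rational. For (P2), let $T$ be a linearization on $A_s$, $s>0$. The sets
$T(A_{s'})$, $0<s'<s$, are bounded, open and invariant, so $T(A_s)$ lies in a
Fatou component, which must be a rotation domain. It is a ring, because $S^1$
separates the attracting fixed points $0$ and $\infty$. The map
$T_\lambda^{-1}\circ T$ fixes $1$ and commutes with an irrational rotation, so
it is the identity and $s\leq r_\lambda$. Property (P3) follows from the
theorems of Montel and Hurwitz, since all the $T_\lambda$ omit $0$, $\infty$
and $-a$.

Suppose that $0<s<t<r_\lambda$. For $\nu>\lambda$ let $f_\nu$ be the lift of
$T_\lambda^{-1}\circ Q_\nu\circ T_\lambda$ with translation number
$2\pi\alpha_\nu$. On $\R$ we have
$f_\nu(x)\geq x+2\pi\alpha_\lambda+2\pi c(\nu-\lambda)$, where
$1/c=\max_{S^1}|T_\lambda'|$. Hence
\[
\alpha_\nu-\alpha_\lambda\geq c\,(\nu-\lambda).
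\]
As $\alpha_\nu$ is continuous, this has two consequences. First, there are
$b>\lambda$ arbitrarily close to $\lambda$ with $\alpha_b$ rational, and so
$r_b=0$. Second, the numbers $\beta_k$ given by Lemma~\ref{arith} for
$\alpha_\lambda$ have the form $\alpha_{\nu_k}$, with
$0<\nu_k-\lambda\leq(\beta_k-\alpha_\lambda)/c$. As in Lemma~\ref{wlsc},
$\|f_{\nu_k}''/f_{\nu_k}'\|_t=O(\nu_k-\lambda)=o(\gamma(\beta_k))$, so
Lemma~\ref{lin2} applies for large $k$. After a real translation of the
variable we have $h(0)=0$, and then $e^{ix}\mapsto T_\lambda(e^{ih(x)})$ is a
linearization of $Q_{\nu_k}$ on $A_s$. Thus $r_{\nu_k}\geq s$.

The proofs of Corollary~\ref{ivt} and Theorem~\ref{main} now apply word for
word, with the parameters $b$ above in the role of the rationals. When $r=0$ we
also ask, as (P3) allows, that $|T_{\lambda_i}-T_{\lambda_{i-1}}|<2^{-i}$ on
$S^1$. The $T_{\lambda_i}$ then converge uniformly on $S^1$, and their limit is
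the required linearization $T$.
\end{proof}

\end{document}
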